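# Asymptotics of the cocharge of a random semistandard tableau

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the Kostka–Foulkes polynomials $\widetilde K_{\lambda\mu}(q)$ when $\lambda$ converges in the Thoma simplex and $\mu$ has bounded parts. Although no product formula is available, we prove that $\widetilde K_{\lambda\mu}(e^{z/n})$ has no zeros near the real axis and admits an analytic free energy. This yields strong large deviations, a Berry–Esseen bound, and an asymptotic formula and log-concavity for all but a vanishing proportion of the coefficients. The main tool is a saddle point method for Schur coefficients which allows arbitrarily many rows and columns.

**Contents.** 1. Cocharge of a random semistandard tableau. 2. Specialisations of the generating series. 3. Extraction of a Schur coefficient. 4. Asymptotics of the distribution of $\mathrm{cc}(T)$.

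## 1. Cocharge of a random semistandard tableau

### 1.1. Semistandard tableaux and Kostka–Foulkes polynomials

Let $\lambda,\mu$ be partitions of $n$, drawn in French notation. We write $\mathrm{ST}(\lambda)$ for the set of standard tableaux of shape $\lambda$, and $\mathrm{SST}(\lambda,\mu)$ for the set of semistandard tableaux of shape $\lambda$ and content $\mu$.

Scan the reading word of $T\in\mathrm{SST}(\lambda,\mu)$ cyclically from right to left, select a $1$, then the next $2$, and so on. Remove this subword and repeat. In each subword, $1$ has label $0$, and $i+1$ has the label of $i$, increased by one if it lies to the left of $i$. The *cocharge* $\mathrm{cc}(T)$ is the sum of all labels. By [LS78],
$$\widetilde K_{\lambda\mu}(q)=\sum_{T\in \mathrm{SST}(\lambda,\mu)}q^{\mathrm{cc}(T)}$$
is the modified *Kostka–Foulkes polynomial*. For example, the words $23112$ and $22113$ give $\widetilde K_{(3,2),(2,2,1)}=q^2+q^3$.

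These polynomials are the graded multiplicities in the cohomology of the Springer fibres of type A, and the values of the unipotent characters of $\mathrm{GL}_n(\mathbb F_q)$ at unipotent elements. They are the Schur coefficients of the modified Hall–Littlewood function
$$F_\mu(q)=\sum_\lambda \widetilde K_{\lambda\mu}(q)\,s_\lambda .$$

### 1.2. The major index and other known cases

For $\mu=(1^n)$, the cocharge is distributed as the major index on $\mathrm{ST}(\lambda)$. Billey, Konvalinka and Swanson [BKS20] classified its limit laws, and Méliot and Nikeghbali [MN22] obtained its strong large deviations and speed of convergence. Both works start from the $q$-hook length formula, which gives all the cumulants and places the non-zero roots on the unit circle. No such formula exists for a general content.

When the number of rows is fixed, related results include the asymptotics of ungraded tensor multiplicities [TZ04, PR18], a central limit theorem for the $q$-supernomials of $\mathfrak{sl}_2$ [KS12], and large deviations for box-ball energies [KL18]. Leake and Zhang [LZ26] bound the Kostka numbers by capacities, which are variational quantities similar to ours. We know of no published limit theorem for the cocharge with general bounded content and an unbounded number of rows.

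### 1.3. Convergent partitions and alphabets

From now on $\lambda=\lambda^{(n)}$ and $\mu=\mu^{(n)}$ have size $n$, the parts of $\mu$ are at most a fixed integer $m$, and
$$\lambda_i/n\to\alpha_i,\qquad \lambda_i'/n\to\beta_i,\qquad \mu_i'/n\to\nu_i .$$
Thus $\omega=(\alpha,\beta)$ is a point of the Thoma simplex. Put $\gamma=1-\sum(\alpha_i+\beta_i)$. We assume
$$\alpha_1<1,\qquad \beta_1+\dots+\beta_k<\nu_1+\dots+\nu_k\quad(1\le k\le m).\tag{1}$$
This is the strict form of the dominance relations $\mu\le\lambda\le(n)$, outside which $\widetilde K_{\lambda\mu}=0$. For $m=1$ it is exactly the hypothesis of the large deviation theorem of [MN22].

We call *atoms* the non-zero coordinates $(\omega_i)_{i\in I}$ of $\omega$. An atom has sign $\sigma_i=+1$ if it comes from $\alpha$ and $\sigma_i=-1$ if it comes from $\beta$. We add an index $0$, with $\omega_0=\gamma$.

An *alphabet* is a probability vector $x=(x_i)_{i\in I\cup\{0\}}$ with $x_i>0$ whenever $\omega_i>0$. It defines a specialisation $f\mapsto f[x]$ of the symmetric functions and a relative entropy:
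$$p_k[x]=\sum_{i\in I}\sigma_i^{k-1}x_i^k+1_{k=1}\,x_0,\qquad H(x)=\sum_{i\in I\cup\{0\}}\omega_i\log\frac{\omega_i}{x_i}.$$
For real $z$, the limit $\Phi(x,z)=\lim\frac1n\log F_\mu(e^{z/n})[x]$ exists and is given by (3) below. We set
$$\Lambda(z)=\min_x\big(\Phi(x,z)+H(x)\big),\qquad \Lambda_n(z)=\frac1n\log\frac{\widetilde K_{\lambda\mu}(e^{z/n})}{|\mathrm{ST}(\lambda)|}.$$

### 1.4. Main results and outline of the paper

Let $T$ be uniform in $\mathrm{SST}(\lambda,\mu)$. Let $c_k$ be the coefficient of $q^k$ in $\widetilde K_{\lambda\mu}$, and let $k_-,k_+$ be the extreme degrees of this polynomial. All three theorems assume (1).

**Theorem A (Zero-free region and free energy).** *Every compact interval of $\mathbb R$ has a complex neighbourhood on which $\widetilde K_{\lambda\mu}(e^{z/n})\ne0$ for large $n$, and on which $\Lambda_n$ converges uniformly to a holomorphic extension of $\Lambda$. Moreover $\Lambda''>0$ on $\mathbb R$, and $k_\pm/n^2\to\Lambda'(\pm\infty)$.*

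**Theorem B (Coefficients and strong large deviations).**

1. *Fix $\varepsilon>0$. Uniformly for $k_-+\varepsilon n^2\le k\le k_+-\varepsilon n^2$, with $h$ defined by $\Lambda_n'(h)=k/n^2$,*
$$c_k=|\mathrm{ST}(\lambda)|\,\frac{e^{n\Lambda_n(h)-hk/n}}{\sqrt{2\pi n^3\Lambda_n''(h)}}\,\big(1+O(n^{-1})\big).$$
2. *For large $n$, we have $c_k^2>c_{k-1}c_{k+1}$ throughout this range.*
3. *If $\Lambda'(0)<y<\Lambda'(+\infty)$ and $\Lambda_n'(h)=y$, then*
$$\mathbb P[\mathrm{cc}(T)\ge yn^2]=\frac{e^{-n(hy-\Lambda_n(h)+\Lambda_n(0))}}{h\sqrt{2\pi n\Lambda''(h)}}\,(1+o(1)),$$
*and similarly for the lower tail, with $|h|$ in the denominator. The variables $\mathrm{cc}(T)/n^2$ satisfy a large deviation principle with speed $n$ and rate function $\sup_h(hy-\Lambda(h)+\Lambda(0))$.*

**Theorem C (Speed of convergence).** *We have $\mathrm{var}(\mathrm{cc}(T))\sim\Lambda''(0)n^3$, and the Kolmogorov distance between the standardised cocharge and $\mathcal N(0,1)$ is $O(n^{-1/2})$.*

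*Remark.* Put $\rho_k=\nu_k-\nu_{k+1}$. Since $F_\mu(1)=h_\mu$, we have $\Phi(x,0)=\sum_k\rho_k\log h_k[x]$, so Theorem A also gives the growth of the Kostka numbers. If $x$ is a minimiser at $z=0$, then $\Lambda'(0)=\partial_z\Phi(x,0)$. The raising operator formula for Hall–Littlewood functions then gives
$$\Lambda'(0)=\frac12\sum_k\nu_k^2-\frac12\sum_{k,l}\rho_k\rho_l\sum_{r\ge1}\frac{h_{\max(k,l)+r}[x]\,h_{\min(k,l)-r}[x]}{h_k[x]\,h_l[x]}.$$
For instance, if $\mu=(2^{n/2})$ and $\lambda_1,\lambda_1'=o(n)$, then $\mathbb E[\mathrm{cc}(T)]\sim 7n^2/48$.

*Remark.* The exponents in Theorem B involve $\Lambda_n$. For $m=1$, [MN22] also computes the term of order $1/n$ of $\Lambda_n$, which we do not do for general $m$. We do not treat unbounded parts or the cases of equality in (1).

The proof has three steps.

- In Section 2, we write $F_\mu$ as a product of transfer operators. We control it when the alphabet is rotated and when its power sums are perturbed.
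- In Section 3, we show that such a control determines the Schur coefficients (Theorem 6). Long rows and columns are treated by an integral over a compact group, and the rest of the diagram by a Gaussian integral and a Fredholm determinant.
- In Section 4, we deduce Theorems A, B and C.

Throughout, $c$ and $C$ denote positive constants independent of $n$.

## 2. Specialisations of the generating series

### 2.1. Fillings

Let $x$ be an alphabet. Its *letters* are the atoms $i\in I$, with weights $x_i$, and the points of $[0,1]$, called *dust* and weighted by $x_0$ times Lebesgue measure. Order the atoms arbitrarily and put the dust above them. Write $a\succ b$ if $a>b$, or if $a=b$ is a negative atom. A *row content* is a multiset of letters with no repeated negative atom. The row contents of size $k$ have total weight $h_k[x]$, which is positive for $k\le m$ by (1).

Choose a content for each row of $\mu$, and fill the rows from bottom to top and from left to right as follows. A cell receives the smallest unused letter of its row which is $\succ$ the letter below it, and it is then a *descent*. If there is no such letter, or in the bottom row, it receives the smallest unused letter. Let $\mathrm{maj}$ be the sum of $\mu_i'-j+1$ over the descents, where $j$ is the row and $i$ the column.

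These are exactly the fillings without inversion triples of Haglund, Haiman and Loehr. Their formula for Macdonald polynomials [HHL05, Theorem 2.2 and Proposition 4.3], with first parameter $0$, reads
$$F_\mu(q)[x]=\int q^{\mathrm{maj}},\tag{2}$$
where the integral is over the row contents. The dust is obtained as a limit of many light positive letters.

**Lemma 1.** *Start from two arbitrary fillings of row $j$, and use the same contents in rows $j+1,\dots,j'$. In each column, the two numbers of descents in these rows differ by at most $2m$.*

*Proof.* Lift the letters to $\mathbb Z\times\{\text{letters}\}$, ordered lexicographically, and let a column go up one level at each non-descent. The entries of the first $i$ columns and their translates form a non-decreasing sequence $(w_r)_{r\in\mathbb Z}$, with $w_{r+i}$ one level above $w_r$.

Number the lifted letters of the next row increasingly, and let $g(w)$ be the number of the first one which is $\succ w$. The filling rule is linear probing, whose occupied positions and total displacement do not depend on the order of insertion [Kn98, §6.4]. The new positions are therefore $\max_{r'\le r}(g(w_{r'})+r-r')$.

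This map is monotone and commutes with translations. Two sequences which start within one level of each other thus remain so. The sum of the levels over a period counts the non-descents of the first $i$ columns, so these counts differ by at most $i$. ∎

Consider the fillings of $N$ rows of length $k$, with an extra weight $e^{a_i}$ for each descent in column $i$. By Lemma 1, the logarithm of their total weight is additive in $N$ up to $O(1+|a|)$. It therefore has a growth rate $\Theta_k(x;a)$, which is Lipschitz in $a$. Cutting $\mu$ into long blocks and using Lemma 1 again, we get
$$\Phi(x,z)=\sum_{k=1}^m\int_{\nu_{k+1}}^{\nu_k}\Theta_k\big(x;z(\nu_1-s),\dots,z(\nu_k-s)\big)\,ds.\tag{3}$$

### 2.2. Complex perturbations

We need to perturb the power sums in directions which are not given by positive alphabets. Add *virtual* positive letters $v_1<v_2<\cdots$ above all the others. Fix the set of cells with virtual letters, and the letters in the other cells. A *run* is a maximal interval of rows containing virtual cells. Since descents and inversion triples involve at most two consecutive rows, the sum over the virtual letters factorises over the runs.

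**Lemma 2.** *Suppose that $|q|^{\pm n}$ is bounded. The factor $f$ of a run with $k$ virtual cells is a symmetric function of $v$, and its coefficients in the basis $(p_\rho)$ are bounded by $C^k$.*

*Proof.* Keep the Macdonald parameter which counts inversions, and fix the descents among the virtual cells. The resulting sum is a monomial times an LLT polynomial, so it is symmetric [HHL05, §3]. Hence $f$ is symmetric.

For the bound we use the power sum expansion of $P$-partitions, as in [AS18, LW19]. The weight of a filling $S$ is a product of $O(k)$ bounded factors, each depending on comparisons among at most three cells. It therefore equals
$$\sum_E c_E\,1[S(a)\le S(b)\text{ for all }(a,b)\in E],\qquad |E|=O(k),\quad \sum_E|c_E|\le C^k.$$
Now $p_j=\sum_\alpha(-1)^{\ell(\alpha)-1}\alpha_1h_\alpha$, summed over the compositions of $j$, and $\langle f,h_\alpha\rangle$ is the coefficient of $v^\alpha$ in $f$. So the contribution of $E$ to $\langle f,p_\rho\rangle$ is $c_E\sum\prod_i\psi(B_i)$. This sum is over the ordered set partitions compatible with $E$ with $|B_i|=\rho_i$, and
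$$\psi(B)=\sum_{J}|J|\,\mathrm{M\ddot ob}(J,B),$$
where $J$ runs over the lattice of ideals of the preorder generated by $E$ on $B$.

The Möbius function is $(-1)^r$ if $B\setminus J$ is a union of $r$ maximal classes, and $0$ otherwise. Thus $\psi(B)$ is the size of the maximal class if there is only one, and $0$ if there are several. In particular only connected blocks contribute. There are at most $2^{|E|}$ unordered partitions into connected blocks, so $|\langle f,p_\rho\rangle|\le C^k z_\rho$, where $z_\rho=\langle p_\rho,p_\rho\rangle$. ∎

Choose a reference index $*$ as follows. If $x_0>0$, take $*=0$. Otherwise take a positive atom if there is one, and a negative atom if not. By (1), there is a second atom in the second case, and there are at least $m+1$ negative atoms in the third. When $*$ is an atom, we make it the smallest letter.

**Lemma 3.** *For rows of a fixed length $k\le m$, there are patterns of contents, of bounded length and positive weight, of the following two kinds.*

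1. *A reset, after which the filling of the last row does not depend on what precedes the pattern.*
2. *Two patterns which differ in one row and end with the same filled row, and whose descent sets differ by exactly one cell, in a fixed position.*

*Proof.* Suppose $*=0$, and take dust intervals $J_1<J_2<J_3<J_4$. The pattern $J_2^k,J_3^k$ is a reset. For the second item, compare $J_2^k,J_3^k,J_4^k$ with $J_2^k,J_3^{k-1}J_1,J_4^k$.

If $*$ is a positive atom $a$, the row $a^k$ is a reset. Compare $a^k,a^k,a^k$ with $a^k,a^{k-1}b,a^k$, where $b>a$.

Otherwise take negative atoms $*=a_0<\dots<a_k$, and use rows which omit one of them. Omitting successively $a_0,\dots,a_{k-1}$ brings $a_k$ into the first column. Omitting next $a_0,\dots,a_{k-2}$ brings $a_{k-1}$ into the second, and so on. We reach the row $(a_k,\dots,a_1)$. After this reset, compare two further rows omitting $a_0,a_0$ with two rows omitting $a_1,a_0$. ∎

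For $y\in\ell^1(I)$ and a complex sequence $\pi$, let $f[y,\pi]$ be the value of $f$ at
$$p_k=\sum_{i\in I}\sigma_i^{k-1}y_i^k+1_{k=1}x_0+\pi_k .$$
Put $\|\pi\|=\sup_k\delta^{-k}|\pi_k|$, where $\delta>0$ is small and fixed. For phases $\varphi\in\mathbb R^I$, with $\varphi_*=0$ if $*\in I$, put
$$D(\varphi)=\sum_i x_i|e^{\mathrm i\varphi_i}-1|^2,\qquad \eta=\sum_i|y_i-x_ie^{\mathrm i\varphi_i}|+\|\pi\|.$$
We say that a sequence $(F_n)$ *has the bound* $b(\varphi)$ if, for some $\eta_0>0$,
$$\tfrac1n\log|F_n[y,\pi]|\le b(\varphi)+C\eta+o(1)$$
uniformly in $\varphi$ and for $\eta\le\eta_0$.

**Proposition 4.** *Fix an alphabet $x$ and $h\in\mathbb R$. For small enough $\delta$ and $\eta_0$:*

1. *On the domain $\|y-x\|_1+\|\pi\|+|z-h|<\eta_0$, we have $F_\mu(e^{z/n})[y,\pi]=e^{n\Phi_n}$, with $\Phi_n$ holomorphic and uniformly bounded.*
2. *If $z_n\to h$, then $F_\mu(e^{z_n/n})$ has the bound $\Phi(x,h)-cD(\varphi)$.*
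3. *If $h_n\to h$ in $\mathbb R$ and $\xi/n\le|\theta_n|\le\pi$, then $F_\mu(e^{h_n/n+\mathrm i\theta_n})$ has the bound $\Phi(x,h)-c\min(1,\xi^2)$.*

*Proof.* At $(x,h)$, consider the weight of the rows above row $j$ as a function of the filled row $j$. By Lemma 1 and summation by parts, any two of its values are comparable. They are also comparable to the values for row $j+1$. Conjugating by these functions turns the transfer operators into Markov kernels $P_j$, whose densities with respect to the weight of contents are bounded above and below. The resets give Doeblin's condition, so $P_j\cdots P_{i-1}$ contracts oscillations by a factor $Cr^{i-j}$, with $r<1$.

Now perturb the parameters, and substitute $\pi_k$ for $p_k(v)$. By Lemma 2, a run of $l$ rows contributes a kernel of norm at most $(C\delta)^l\|\pi\|$. Include $|z-h|$ in $\eta$. For small $\delta$, the normalised weights $g_j$ of the rows above a non-virtual row $j$ satisfy
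$$g_j=P_jg_{j+1}+E_j,\qquad E_j=\sum_{l\ge1}Q_{j,l}\,g_{j+l},\qquad \|Q_{j,l}\|\le C\eta\,4^{-l},\tag{4}$$
in the supremum norm, with $g_j=1$ from the last row on.

For the first item, let $\bar g_j$ be the value of $g_j$ at a fixed state, and fix a small $\eta_1$ with $r<1-\eta_1$. Assume by downward induction that $\|g_i\|\le2|\bar g_i|$ and $|\bar g_i/\bar g_{i+1}-1|\le\eta_1$ for $i>j$. Then $\|E_i\|\le C\eta|\bar g_{i+1}|$ for $i\ge j$. Iterating (4) gives
$$\mathrm{osc}(g_j)+\mathrm{osc}(g_{j+1})\le C\sum_{i\ge j}r^{i-j}\|E_i\|\le C\eta|\bar g_{j+1}|.$$
Hence $|\bar g_j/\bar g_{j+1}-1|\le C\eta$, and the induction closes for small $\eta$. Summing the logarithms of these ratios proves the claim.

For the other two items, (4) holds with kernels $P_j$ multiplied by phases. Suppose that the products of these kernels over disjoint blocks of bounded length have norms at most $e^{-d_1},e^{-d_2},\dots$, with small $d_i\ge0$. In the expansion of (4), a factor $Q_{j,l}$ meets at most $l$ blocks. Therefore $\|g_0\|\le\exp(-\sum d_i+C\eta n)$. We estimate the $d_i$ by the inequality
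$$\Big|\int u\,dP\Big|\le P(1)-\frac14\iint|u(b)-u(b')|^2\,dP(b)\,dP(b'),$$
valid for $|u|=1$ and a positive measure $P$ of mass at most $1$.

For the second item, take a block made of an arbitrary content $b$ followed by a reset. The final state does not depend on $b$. Compare two contents which differ by exchanging the atom $i$ with $*$, their other letters being among those used in Lemma 3. Summing over $i$ gives $d\ge cD(\varphi)$. There are at least $cn$ such blocks.

For the third item, choose an interval of $N\ge cn$ rows of equal length. At position $j$, the phases of the two patterns of Lemma 3 differ by $\pm j\theta_n+\psi$, with $\psi$ independent of $j$. Moreover
$$\sum_j|e^{\mathrm i(\pm j\theta_n+\psi)}-1|^2\ge 2N-2\left|\frac{\sin(N\theta_n/2)}{\sin(\theta_n/2)}\right|\ge cn\min(1,\xi^2).$$
Keeping the best residue class of $j$ modulo the block length makes the blocks disjoint. ∎

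### 2.3. The saddle point

We extend $\Phi$ to weights of arbitrary total mass by $\Phi(ax,z)=\Phi(x,z)+\log a$.

**Proposition 5.** *For real $h$, the minimum defining $\Lambda(h)$ is attained at an alphabet $x$ such that:*

1. *$\partial_0\Phi>0$, and $x_i\,\partial_i\Phi=\omega_i$ for all $i\in I\cup\{0\}$;*
2. *for two atoms of the same sign, $x_i>x_j$ if and only if $\omega_i>\omega_j$;*
3. *$H(x)$ and $-\log h_k[x]$, for $k\le m$, are at most $C(1+|h|)$.*

*Proof.* Sorting the weights of each sign does not increase $H$, so we may restrict to sorted alphabets. Let $T_j$ be the weight of $x$ outside its $j$ heaviest negative atoms. Choosing letters one at a time gives $k!\,h_k[x]\ge T_0\cdots T_{k-1}$, whence
$$\Phi(x,h)\ge\sum_{j\le m}\nu_j\log T_{j-1}-C-|h|.$$
Put $\Delta_j=\sum_{i\le j}(\nu_i-\beta_i)$, which is positive by (1). The $j$-th negative atom has weight at most $T_{j-1}$. Applying the log-sum inequality to the indices other than the first $m$ negative atoms, we get
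$$H(x)\ge-\sum_{j\le m}\beta_j\log T_{j-1}-\Delta_m\log T_m-C.$$
Summation by parts yields
$$\Phi+H\ge\sum_{j\le m}\Delta_j\log\frac{T_{j-1}}{T_j}-C-|h|\ge c\log\frac1{T_m}-C-|h|.$$
The value at $x=\omega$ is at most $|h|$. The third item therefore holds along a minimising sequence.

Take a coordinatewise limit of this sequence and add the lost mass to $x_0$. By Fatou's lemma the limit $x$ has finite entropy, so it is an alphabet. The difference between the sequence and $x$ is a perturbation of the finitely many atoms above $\delta/2$, plus a sequence $\pi$ with $\|\pi\|\to0$. By Proposition 4(1), the values of $\Phi$ converge. Thus $x$ is a minimiser, and it satisfies the third item.

By Vitali's theorem, $\Phi$ is analytic near $x$. Adding dust of small weight $\eta$ multiplies the contribution of each row by at least $1+c\eta$, because the weights of the rows above it are comparable. So $\partial_0\Phi>0$. The first item is now the first order condition, which also forces $x_0=0$ if $\gamma=0$.

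If $x_i=x_j$ for two atoms of the same sign, then $\omega_i=\omega_j$ by symmetry. Conversely, $\Phi$ is convex in the variables $\log x_i$. By Proposition 4(2) and homogeneity, its second derivative at $x$ is positive in the direction which increases $\log x_i$ and decreases $\log x_j$ equally. If $\omega_i=\omega_j$, exchanging $x_i$ and $x_j$ gives another minimiser, so $x_i=x_j$. ∎

## 3. Extraction of a Schur coefficient

### 3.1. A transfer theorem

The next result does not involve Hall–Littlewood functions.

**Theorem 6.** *Let $\lambda\to\omega$, and let $x$ be an alphabet satisfying Proposition 5(2). Let $*=0$ if $\gamma>0$, and let $*$ be an atom otherwise. Let $F_n$ be symmetric functions, homogeneous of degree $n$. Assume that:*

- *$F_n[y,\pi]=e^{n\Phi_n}$ on a fixed neighbourhood of $(x,0)$, with $\Phi_n$ holomorphic and uniformly bounded;*
- *at $(x,0)$ we have $\Phi_n\to\Phi_0\in\mathbb R$, $x_i\,\partial_{y_i}\Phi_n\to\omega_i$ and $k\,\partial_{\pi_k}\Phi_n\to t_k\in\mathbb R$, with $t_1>0$ and $t_1x_0=\gamma$;*
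- *$(F_n)$ has the bound $\Phi_0-cD(\varphi)$.*

*Then*
$$|\langle s_\lambda,F_n\rangle|=|\mathrm{ST}(\lambda)|\,e^{n(\Phi_0+H(x))+o(n)},$$
*and in particular this coefficient is non-zero for large $n$. If another sequence $(F_n')$ of degree $n$ has the constant bound $\Phi_0-b$, then $|\langle s_\lambda,F_n'\rangle|\le e^{-bn+o(n)}|\langle s_\lambda,F_n\rangle|$.*

### 3.2. Diagrams with short rows and columns

For a sequence $t$, let $s_\nu[nt]$ be the value of $s_\nu$ at $p_k=nt_k$, and let $s_\nu[n]=|\mathrm{ST}(\nu)|\,n^{|\nu|}/|\nu|!$ be its value at $(n,0,0,\dots)$. Put $V(u)=\sum_k t_ku^k/k$. If $\nu$ has integer Frobenius coordinates $(a_i\,|\,b_i)_{i\le d}$, put
$$\zeta_i=(a_i+\tfrac12)/n,\qquad \zeta_i'=-(b_i+\tfrac12)/n .$$

**Lemma 7.** *Fix $\rho,M>0$ and $\theta\le\frac14$, and let $t_1$ lie in a compact set on which $M<(1-\theta)|t_1|\rho$. Suppose that $\sum_{k\ge2}k|t_k|\rho^{k-1}\le\theta|t_1|$, and let $\xi$ be the inverse function of $uV'(u)$. Uniformly for $|\nu|\le n$ and $\nu_1,\nu_1'\le Mn$,*
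$$\frac{s_\nu[nt]}{s_\nu[n]}=\exp\Big(n\sum_{i\le d}\int_{\zeta_i'}^{\zeta_i}\log V'(\xi(\zeta))\,d\zeta+O(\sqrt n)\Big).$$

*Proof.* We use Giambelli's formula $s_\nu=\det(s_{(a_i|b_j)})$, in which $d\le\sqrt n$. Apply $u\partial_u+v\partial_v+1$ to the identity
$$\sum s_{(a|b)}u^a(-v)^b=\frac{e^{nV(u)-nV(v)}-1}{u-v}.$$
This gives
$$(a+b+1)\,s_{(a|b)}=n\sum_{i,j\ge0}(-1)^j\,t_{i+j+1}\,h_{a-i}\,e_{b-j}.\tag{5}$$

*The entries.* Choose $M<M_1<M_2$ and $\rho'<\rho$ with $M_2<(1-\theta)|t_1|\rho'$. Given a source sequence $(w_j)_{j\ge0}$ bounded by $M_2$, consider the system
$$X_j=\frac{w_j}{t_1+t_2X_{j+1}+t_3X_{j+1}X_{j+2}+\cdots}.$$
The right-hand side preserves the sequences bounded by $\rho'$. It is a contraction of ratio $\theta/(1-\theta)$ for the norm $\sup_j(\rho'/\rho)^j|X_j|$. For two sources with solutions $X$ and $Y$, the quantity
$$N=\sum_{i,j}t_{i+j+1}\,X_0\cdots X_{i-1}\,Y_0\cdots Y_{j-1}$$
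is holomorphic in the sources, and Lipschitz for this norm.

By Newton's identities, the sources $(a-j)_+/n$ and $-(b-j)_+/n$ give
$$X_0\cdots X_{i-1}=h_{a-i}/h_a,\qquad Y_0\cdots Y_{j-1}=(-1)^je_{b-j}/e_b,$$
with $h_ae_b\neq0$. So (5) reads $s_{(a|b)}=h_ae_b\,N/(\zeta-\zeta')$. These sources are within $O(1/n)$ of the constant sources $\zeta,\zeta'$, which give
$$X_j=\xi(\zeta),\qquad Y_j=\xi(\zeta'),\qquad N_0(\zeta,\zeta')=\frac{\zeta-\zeta'}{\xi(\zeta)-\xi(\zeta')}.$$
Note that $|N_0-t_1|\le\theta|t_1|$. We also get $ah_a/(nh_{a-1})=V'(\xi(a/n))+O(1/n)$, and likewise for $e_b$. The factors $h_{a_i}e_{b_i}$ therefore produce the announced exponential. It remains to show that
$$\det\Big(\frac{N_{ij}}{\zeta_i-\zeta_j'}\Big)\Big/\det\mathcal C=e^{O(\sqrt n)},\qquad\text{where }\ \mathcal C=\Big(\frac1{\zeta_i-\zeta_j'}\Big).\tag{6}$$

*Interpolation.* Replace the first source by $(\zeta-(j+\frac12)/n)\,1_{j\le cn}$, and the second likewise. For small $c$, this defines a holomorphic function $N=N_0+O(1/n)$ on the bidisc of radius $M_1$. At the nodes it differs from $N_{ij}$ by $O(e^{-c'n})$. Indeed, either the old and new sources agree for $j\le cn$, or they agree up to an index where both vanish. The nodes are $1/n$ apart, so Lagrange interpolation amplifies errors by at most $n^{O(d)}=e^{o(n)}$. After an exponentially small correction, $N$ is therefore exact at the nodes.

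*The determinant.* Write $N(\zeta,\zeta')=N(\zeta,\zeta)\big(1+(\zeta-\zeta')R(\zeta,\zeta')\big)$. The ratio (6) equals
$$\prod_iN(\zeta_i,\zeta_i)\cdot\mathcal D(N),\qquad \mathcal D(N)=\det\big(1+\mathcal C^{-1}(R(\zeta_i,\zeta_j'))\big).$$
Represent $R$ by Cauchy's formula on two circles with distinct radii in $(M,M_1)$. Then $\mathcal D(N)$ becomes the Fredholm determinant $\det(1+R\mathcal M)$, where, by the bordered Cauchy determinant,
$$\mathcal M(z',z)=\sum_{i,j}\frac{(\mathcal C^{-1})_{ji}}{(z'-\zeta_j')(z-\zeta_i)}=\frac{\Omega(z)/\Omega(z')-1}{z'-z},\qquad \Omega(z)=\prod_i\frac{z-\zeta_i'}{z-\zeta_i}.$$
Since $\sum(\zeta_i-\zeta_i')\le1$, this kernel is bounded independently of $\nu$. Hadamard's inequality then gives $\mathcal D(N)=\mathcal D(N_0)+O(1/n)$.

For $N_0$, both determinants in (6) are Cauchy determinants. With $L=\log N_0$, this gives
$$2\log\mathcal D(N_0)=\sum_i\big(L(\zeta_i',\zeta_i')-L(\zeta_i,\zeta_i)\big)-\sum_{i,j}\int_{\zeta_i'}^{\zeta_i}\!\!\int_{\zeta_j'}^{\zeta_j}\partial_1\partial_2L=O(1).$$
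So $\mathcal D(N)$ is bounded away from $0$ and $\infty$, which proves (6). ∎

We also need an upper bound for general $t$. Let $\lambda^\circ$ be obtained from $\lambda$ by deleting the rows and columns of a finite set $O$ of heaviest atoms of each sign. Suppose that $x_i\le\varepsilon$ and $x_i\asymp\omega_i$ for the other atoms.

**Lemma 8.** *Fix $\tau_0>0$. Uniformly for $V$ in a bounded set of functions holomorphic on a fixed neighbourhood of $\{|u|\le\varepsilon\}$,*
$$\frac1n\log\left|\frac{s_{\lambda^\circ}[nt]}{s_{\lambda^\circ}[n]}\right|\le\gamma\log\max(|t_1|,\tau_0)+\sum_{i\in I\setminus O}\Big(\max_{|u|=x_i}\mathrm{Re}\,\sigma_iV(u)+\omega_i\log\frac{\omega_i}{x_i}-\omega_i\Big)+o(1).$$

*Proof.* Let $L$ be the number of atoms outside $O$ which exceed $\varepsilon'$. Then $L\varepsilon'\to0$ as $\varepsilon'\to0$. Expand Giambelli's determinant along the corresponding $L$ lines. There are $n^{O(L)}$ terms, each a product of at most $L$ entries and of a minor $s_\nu$ with $\nu_1,\nu_1'\le2\varepsilon'n$.

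Bound the entries by (5) and Cauchy's inequality. Use the radius $x_i$ for the $L$ selected indices, which gives the corresponding terms of the sum. Use the radius $(a+1)/n$ for any other index $a$, at a total cost $e^{O(L\varepsilon'n)}$.

By Lemma 7, and the maximum principle in $t_1$ when $|t_1|<\tau_0$,
$$|s_\nu[nt]|\le s_\nu[n]\max(|t_1|,\tau_0)^{|\nu|}\,e^{O(\varepsilon'n)+o(n)}.$$
The Cauchy determinants in $s_\nu[n]$ and $s_{\lambda^\circ}[n]$ differ by a factor $n^{O(L\sqrt n)}$. Finally $|\nu|/n\to\gamma$ as $n\to\infty$ and then $\varepsilon'\to0$, and the omitted terms of the sum tend to $0$. ∎

### 3.3. Two saddle point lemmas

Both lemmas are forms of the analytic stationary phase method. Call a sequence of functions $W_n$ *neutral* if $|W_n(\xi_n)|=e^{o(n)}$ whenever $\xi_n\to0$. Such functions have no zeros in a fixed ball for large $n$.

**Lemma 9.** *Let $W_n$ be holomorphic and neutral near $0\in\mathbb C^N$. Suppose that $|W_n(\xi)|\le e^{Cn|\xi|^2+o(n)}$, and that $|W_n(\xi)|\le e^{-cn|\xi|^2+o(n)}$ for real $\xi$. Then the integral of $W_n$ over a small real ball has modulus $e^{o(n)}$.*

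*Proof.* Along subsequences, $\psi_n=\frac1n\log(W_n/W_n(0))$ converges to a function $\psi$ with $\psi'(0)=0$ and $\mathrm{Re}\,\psi''(0)$ negative definite. So $\psi_n$ has a non-degenerate critical point $\xi_n\to0$. Translating the ball by $\xi_n$ creates exponentially small boundary terms. Laplace's method then gives a quantity of exact order $n^{-N/2}|W_n(\xi_n)|$. ∎

Let $g=(g_k)$ be independent complex Gaussian variables with $\mathbb E|g_k|^2=1/n$. We use the Hilbert norm $|g|^2=\sum4^{-k}|g_k|^2$, so that $\mathbb Ee^{an|g|^2}=\prod_k(1-a4^{-k})^{-1}$ for $a<4$. If $f$ and $G$ are polynomials times exponentials of continuous linear forms, then
$$\mathbb E[f(\bar g)G(g)]=e^{-nA\cdot B}\,\mathbb E\big[f(\bar g+A)e^{-nB\cdot\bar g}\;G(g+B)e^{-nA\cdot g}\big].\tag{7}$$
It suffices to check this on exponentials and to differentiate.

**Lemma 10.** *There is an absolute constant $\vartheta>0$ with the following property. Let $f_n,G_n$ be neutral functions of this form, bounded everywhere by $e^{\vartheta n|g|^2+o(n)}$. Then $|\mathbb E[f_n(\bar g)G_n(g)]|=e^{o(n)}$.*

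*Proof.* Put $a_n=\frac1n\log(f_n/f_n(0))$ and $b_n=\frac1n\log(G_n/G_n(0))$. By the Borel–Carathéodory inequality, both are bounded by $8\vartheta|g|^2+o(1)$ on a fixed ball. So their gradients at $0$ are $o(1)$, and their Hessians are $O(\vartheta)$ on a smaller ball. By contraction, there are $A,B=o(1)$ with $B=\nabla a_n(A)$ and $A=\nabla b_n(B)$.

Apply (7) and divide the integrand by $f_n(A)G_n(B)$. Outside a small fixed ball, the expectation is exponentially small. Inside it, the integrand differs from $1$ by at most $e^{C\vartheta n|g|^2}-1$, with $C$ absolute. For small $\vartheta$, the expectation is therefore within $\frac12$ of $1$. ∎

### 3.4. Proof of the transfer theorem

*Step 1: splitting the atoms.* Let $V$ be associated with the sequence $t$ of the statement. Cauchy's inequality gives $|t_k|\le Ck\delta^{-k}$. Moving an atom of weight less than $\delta/2$ amounts to a perturbation $\pi$, so such atoms satisfy
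$$\omega_i=x_iV'(\sigma_ix_i).\tag{8}$$

Fix a large constant $A$. There are arbitrarily small $\varepsilon$ such that no $x_i$ lies in $[\varepsilon-A\varepsilon^2,\varepsilon]$. Indeed, for $\varepsilon=1/(2Aj)$ with $j\ge2$ these intervals are disjoint, while $\sum x_i<\infty$. For such an $\varepsilon$, let
$$O=\{i\in I:x_i>\varepsilon\},\qquad m^\circ=\sum_{i\in I\setminus O}x_i .$$
Then $m^\circ\to0$ with $\varepsilon$, and we may suppose that $*\in O$ if $\gamma=0$.

By (8), the atoms outside $O$ satisfy $\omega_i\le\varepsilon(1-A\varepsilon)(t_1+C\varepsilon)$. For large $A$, Lemma 7 therefore applies to $\lambda^\circ$ with $\rho=\varepsilon$ and $\theta=C\varepsilon$, at $t$ and at all nearby sequences. We shall choose a small constant $\kappa$ first, and $\varepsilon$ afterwards.

*Step 2: the long rows and columns.* Remove the rows and columns of $O$ in decreasing order of $x_i$, rows first in case of a tie. Let $l_i=n\omega_i+o(n)$ be the lengths removed, and put $p_k(u)=\sum_{i\in O}\sigma_i^{k-1}u_i^k$. Bernstein's operators [Mac95, I.5, Example 29] and their conjugates show that $\langle s_\lambda,F_n\rangle$ is the coefficient of $u^l$ in
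$$\prod_{i<j}\Big(1-\sigma_i\sigma_j\frac{u_j}{u_i}\Big)^{\sigma_i\sigma_j}\ \big\langle s_{\lambda^\circ}[p-p(u^{-1})],\,F_n[p+p(u)]\big\rangle .$$
We extract it on the circles $|u_i|=x_i$. In case of a tie between a row and a column, we multiply the radius of the column by $1-1/n$.

Group the atoms of $O$ into classes with equal sign and weight, and let $\mathcal G$ be the product of the corresponding unitary groups. By Weyl's formulas, the factors inside the classes turn the coefficient into an integral over $\mathcal G$ against an irreducible character, the $u_i$ being the radii times the eigenvalues of $U\in\mathcal G$. Since the integrand is a class function, we may replace this character by its dimension, which is $n^{O(1)}$, times a highest weight matrix coefficient $\Delta(U)$.

The function $\Delta(U)$ is a product of powers of principal minors of $U^{-1}$. It satisfies $|\Delta|\le1$ on $\mathcal G$, and $|\Delta|=e^{o(n)}\prod|u_i/x_i|^{-n\omega_i}$ for complex $U$ near $1$. The product $R(U)$ of the factors between different classes is $n^{O(1)}$ on $\mathcal G$. Near $1$ it is bounded away from $0$ and $\infty$, by Proposition 5(2).

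*Step 3: the remaining diagram.* Let $p^\circ_k$ be the power sums of the dust and of the atoms outside $O$. Write $(t,p)=\sum t_kp_k/k$ and $r_k=\kappa(\delta/4)^k$. The scalar product is the expectation obtained by substituting $p_k=nk\bar g_k/r_k$ on the left and $p_k=r_kg_k$ on the right. We recentre it by (7), and set
$$t_k(g)=t_k+kg_k/r_k,\qquad \pi_k(g)=r_kg_k .$$

If $\gamma=0$ we do this for all $k$. If $\gamma>0$ we do it for $k\ge2$ only. In that case we set $\pi_1=0$ and $t_1(g)=\tau$, and integrate over $\tau>0$ against $np_1^\circ e^{-n\tau p_1^\circ}d\tau$. This is legitimate: after integration over $\mathcal G$ the two sides have equal degrees, so the pairing in $p_2,p_3,\dots$ also matches the exponents of $p_1$, and the integral supplies $\langle p_1^j,p_1^j\rangle=j!$.

Let $y$ be $x$ with $x_i$ replaced by $u_i$ for $i\in O$. Define
$$E=\gamma\log t_1-\gamma+\sum_{i\in I\setminus O}\Big(\omega_i\log\frac{\omega_i}{x_i}-\omega_i\Big),$$
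$$f_n(g)=\frac{s_{\lambda^\circ}[nt(g)-p(u^{-1})]}{s_{\lambda^\circ}[n]}\,e^{-n(t(g),p^\circ)-nE},\qquad G_n(g)=F_n[y,\pi(g)]\,e^{-n(t,\pi(g))-n\Phi_0}.$$

At most $\sqrt n$ columns are longer than $\sqrt n$, so the hook lengths of a first row of length $l$ have product $l!\,e^{O(\sqrt n\log n)}$. The same holds for a first column. Hence
$$s_{\lambda^\circ}[n]=|\mathrm{ST}(\lambda)|\,e^{|\lambda^\circ|+o(n)}\prod_{i\in O}\omega_i^{n\omega_i}.$$
Collecting the factors, we obtain
$$\langle s_\lambda,F_n\rangle=|\mathrm{ST}(\lambda)|\,e^{n(\Phi_0+H(x))+o(n)}\int W_n,\qquad W_n=R\,\Delta\ \mathbb E[f_n(\bar g)G_n(g)].\tag{9}$$
If $\gamma>0$, the integral is over $\mathcal G\times(0,\infty)$. If $\gamma=0$, the function $W_n$ is invariant under scalar rotations by homogeneity. We then integrate over $\mathcal G/\mathrm U(1)$, and we may always suppose that $\varphi_*=0$. In both cases, let $\xi$ be local analytic coordinates around the point $U=1$, $\tau=t_1$.

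*Step 4: upper bounds.* We have $\|\pi(g)\|\le\kappa|g|$. We claim that, for $U\in\mathcal G$ with eigenvalues $e^{\mathrm i\varphi_i}$,
$$\tfrac1n\log|G_n(g)|\le-cD(\varphi)+C\kappa^2|g|^2+o(1),\tag{10}$$
with constants independent of $\varepsilon$ and $\kappa$. There are three regimes.

- If $D$ and $\|\pi\|$ are small, use the bound at $\pi=0$ and Taylor's formula for $\Phi_n$. The error is $O(\|\pi\|\sqrt D+\|\pi\|^2)+o(1)$.
- If only $\|\pi\|$ is small, use the assumed bound. The term $C\|\pi\|$ is absorbed because $D$ is bounded below.
- Otherwise, use that $F_n$ has degree at most $n$ in $\pi$. Outside a ball of radius $\eta_0/2$ it grows at most like $(2\|\pi\|/\eta_0)^n$.

Taylor's formula, the relation $x_i\partial_{y_i}\Phi_n\to\omega_i$ and the same growth bound also give, for small complex $\xi$,
$$\tfrac1n\log|\Delta\,G_n(g)|\le C_\varepsilon|\xi|^2+C\kappa^2|g|^2+o(1).\tag{11}$$

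Let $V+\widetilde V$ be the function associated with $t(g)$. On $|u|\le\varepsilon$ we have $|\widetilde V'|\le|\tau-t_1|+C|g|/\kappa$. Here and below, the terms in $\tau$ are absent if $\gamma=0$. Since $t$ is real and $t_1>0$, every atom outside $O$ satisfies
$$\mathrm{Re}\,\sigma_iV(\sigma_ix_ie^{\mathrm i\psi})\le\sigma_iV(\sigma_ix_i)-cx_i\psi^2\qquad(|\psi|\le\pi).$$
The maximum of $\mathrm{Re}\,\sigma_i(V+\widetilde V)$ on $|u|=x_i$ therefore exceeds its value at $\sigma_ix_i$ by at most $Cx_i\sup|\widetilde V'|^2$. The shift $p(u^{-1})$ changes $V$ by $O(1/n)$ near this disc, because $|u_i|>\varepsilon$. Lemma 8 now gives, locally uniformly,
$$\tfrac1n\log|f_n(g)|\le\gamma\Big(\log\max\Big(\frac{|\tau|}{t_1},\frac1{10}\Big)-\frac{\mathrm{Re}\,\tau}{t_1}+1\Big)+Cm^\circ\Big(|\tau-t_1|^2+\frac{|g|^2}{\kappa^2}\Big)+o(1).\tag{12}$$

Since $s_{\lambda^\circ}$ has degree at most $n$, it follows for small $\varepsilon$ that $|f_n(g)|\le e^{n(C+C|g|-x_0\tau/2)}$ for all $g$ and $\tau>0$. The same growth bound in $g$ holds for complex $\tau$ near $t_1$. This controls large $|g|$. It also makes the range $\tau>\tau_1$ negligible, for some $\tau_1$ independent of $\varepsilon$. On $(0,\tau_1]$, the first term of (12) is at most $-c|\tau-t_1|^2$.

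*Step 5: conclusion.* Choose $\kappa$ and then $\varepsilon$ so that the coefficients of $|g|^2$ in (10)–(12) are less than $\vartheta$, and so that the first term of (12) dominates $Cm^\circ|\tau-t_1|^2$ on $(0,\tau_1]$. Taking expectations, we find that $W_n$ satisfies both upper bounds of Lemma 9. Its integral outside a neighbourhood of $\xi=0$ is exponentially small.

Let $\xi_n\to0$. At these points, $G_n$ is neutral by the first two hypotheses. By Lemma 7, $f_n$ is neutral too. Indeed the dust contributes $\gamma\log t_1$ to the exponent in that lemma, and by (8) and an integration by parts, an atom contributes
$$\omega_i\log(\omega_i/x_i)-\omega_i+\sigma_iV(\sigma_ix_i).$$
These contributions add up to $E+(t,p^\circ)$.

Lemma 10 shows that $W_n$ is neutral, and Lemma 9 gives $|\int W_n|=e^{o(n)}$. By (9), this is the first assertion.

For $F_n'$, use the same representation (9). Now $|G_n(g)|\le e^{n(-b+C\kappa|g|+o(1))}$, so $|\int W_n|\le e^{n(-b+C\kappa^2+o(1))}$. Since $\kappa$ is arbitrarily small, the second assertion follows. ∎

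## 4. Asymptotics of the distribution of $\mathrm{cc}(T)$

### 4.1. The zero-free region and the free energy

*Proof of Theorem A.* Fix $h\in\mathbb R$, let $x$ be the minimiser of Proposition 5, and let $z_n\to h$. By Propositions 4 and 5, every subsequence of $F_\mu(e^{z_n/n})$ has a further subsequence satisfying the hypotheses of Theorem 6. Hence $\widetilde K_{\lambda\mu}(e^{z_n/n})\neq0$ for large $n$, and $\Lambda_n(h)\to\Lambda(h)$.

As $(z_n)$ is arbitrary, a fixed disc around $h$ is free of zeros for large $n$. On this disc $\mathrm{Re}\,\Lambda_n(z)\le|z|$, so Vitali's theorem gives locally uniform convergence.

Proposition 4(3) and the second part of Theorem 6 give $\mathrm{Re}\,\Lambda(h+\mathrm i\xi)\le\Lambda(h)-c\xi^2$ for small $\xi$. Thus $\Lambda''(h)>0$. By compactness they also give, for each $\xi>0$ and uniformly for bounded $h$,
$$|\widetilde K_{\lambda\mu}(e^{h/n+\mathrm i\theta})|\le e^{-cn}\,\widetilde K_{\lambda\mu}(e^{h/n})\qquad(\xi/n\le|\theta|\le\pi).\tag{13}$$

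It remains to locate the extreme degrees. Clearly $k_-\le n^2\Lambda_n'(h)\le k_+$. Conversely, suppose that $c_{k_n}\ne0$ and $k_n/n^2\to y$ along a subsequence. We must show that $\Lambda'(-\infty)\le y\le\Lambda'(+\infty)$.

The supersymmetric Schur function of shape $\lambda=(a\,|\,b)$ contains the monomial with exponents $a_i+1$ in the positive letters and $b_i$ in the negative ones. By (2), there is a filling with $\mathrm{maj}=k_n$ in which each atom $i$ occurs $n\omega_i+o(n)$ times, possibly together with auxiliary letters.

Fix $z\in\mathbb R$ and its minimiser $x$. Fix also an integer $B$ and a finite set $J$ of atoms, which we place first in the order. Let $r=\sum_{i\in I\setminus J}\omega_i$. Cut the filling into blocks of $B$ rows, and modify the contents as follows.

- If $\gamma>0$, standardise the letters outside $J$ in each block, and replace them by dust letters in the same relative order. If there are $s$ of them, these choices have weight at least $x_0^s/(mB)!$.
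- If $\gamma=0$, at most $(r+o(1))n$ blocks contain a letter outside $J$. Give these blocks arbitrary contents.

By Lemma 1, $\mathrm{maj}$ changes by at most $Cn^2(1/B+Br+o(1))$. Proposition 5(3) bounds $-\log h_k[x]$ by $C(1+|z|)$, and it bounds $-\log x_0$ likewise if $\gamma>0$. Therefore
$$\Phi(x,z)\ge zy+\sum_{i\in J\cup\{0\}}\omega_i\log x_i-C(1+|z|)(1/B+Br)-C_B .$$
The log-sum inequality gives $H(x)\ge-\sum_{i\in J\cup\{0\}}\omega_i\log x_i-C_J$. Choosing $B$ and then $J$ large, we obtain $\Lambda(z)\ge zy-\varepsilon|z|-C_\varepsilon$ for every $\varepsilon>0$ and all $z$. Letting $z\to\pm\infty$ ends the proof. ∎

### 4.2. Exponential tilting and Fourier inversion

*Proof of Theorem B.* By Theorem A, the parameter $h$ stays in a compact set. Consider the probabilities $P_j=c_je^{hj/n}/\widetilde K_{\lambda\mu}(e^{h/n})$. They have mean $k$ and variance $s^2=n^3\Lambda_n''(h)$. Put $\chi(\theta)=\sum_jP_je^{\mathrm i(j-k)\theta}$. For $|\theta|\le\xi/n$ with $\xi$ small, Theorem A gives
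$$\log\chi(\theta)=-\frac{s^2\theta^2}2-\frac{\mathrm i\,n^4\Lambda_n'''(h)\theta^3}6+O(n^5\theta^4),\qquad|\chi(\theta)|\le e^{-s^2\theta^2/4}.\tag{14}$$
Elsewhere $\chi$ is exponentially small, by (13). The cubic term is odd, so Fourier inversion yields
$$P_k=\frac{1+O(n^{-1})}{s\sqrt{2\pi}},$$
which is the first item. In the same way,
$$2P_k-P_{k-1}-P_{k+1}=\frac1{2\pi}\int_{-\pi}^{\pi}(2-2\cos\theta)\chi(\theta)\,d\theta=\frac{1+o(1)}{s^3\sqrt{2\pi}}>0.$$
By the inequality of arithmetic and geometric means, $P_k^2>P_{k-1}P_{k+1}$. This is the second item.

For the third item, take $k=\lceil yn^2\rceil$. The rounding changes the stated expression by a factor $1+o(1)$. Fourier inversion gives $|P_{k+j}-P_k|\le Cj/s^2$. Since $n=o(s)$,
$$\sum_{j\ge0}P_{k+j}\,e^{-hj/n}=\frac nh\,P_k\,(1+o(1)),$$
which is the announced estimate. The lower tail is identical, and the large deviation principle follows from the Gärtner–Ellis theorem. ∎

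### 4.3. The Berry–Esseen estimate

*Proof of Theorem C.* The variance is $s^2=n^3\Lambda_n''(0)$. The expansion (14) holds at $h=0$, with $k$ replaced by the mean. For $|v|\le c\sqrt n$, it gives
$$|\chi(v/s)-e^{-v^2/2}|\le Cn^{-1/2}|v|^3e^{-v^2/4}.$$
Esseen's smoothing inequality [Fe71, Lemma XVI.3.2] concludes. ∎
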